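\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\FM}{\F\langle M\rangle}
\newcommand{\FY}{\F\langle Y\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1:}\ }

\title{Equivalence Testing of Weighted Automata over Partially Commutative
Monoids of Bounded Independence Number}
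\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that equivalence of weighted automata over a partially commutative
monoid (pc monoid) can be tested in deterministic polynomial time whenever the
number of pairwise commuting letters is bounded. For automata with $s$ states
over any field, and a non-commutation graph with $n$ vertices and independence
number $\alpha$, the running time is $s^{O(\alpha)}n^{O(\alpha^2)}$. Earlier
deterministic algorithms needed a bounded clique edge cover, which is a much
stronger condition. On every hereditary class of graphs that our result does
not cover, the problem contains identity testing of commutative algebraic
branching programs.

Given a clique edge cover of size $k$, and in particular for $k$-tape
automata, we obtain deterministic time $(ns)^{O(k)}$. The best previous bound
was $(ns)^{2^{O(k\log k)}}$, due to Arvind, Chatterjee and Mukhopadhyay.

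We also give a randomized algorithm with running time $(ns)^{O(\alpha)}$, and
prove that this exponent is optimal for black-box tests by matrix substitution.
\end{abstract}

\section{Introduction}\label{sec:intro}

A $k$-tape automaton accepts a subset of a product
$\Sigma_1^*\times\cdots\times\Sigma_k^*$ of free monoids. For nondeterministic
automata, equality of the accepted sets is undecidable~\cite{Gri68}. The
situation changes if accepting paths are counted. Two automata with weights in
a field are called \emph{equivalent} if they give the same weight to every
input, and this notion includes equivalence of deterministic automata. One
tape can be handled in polynomial time~\cite{Sch61,Tze92}, and so can two tapes
in the deterministic case~\cite{FG82}. Harju and Karhum\"aki~\cite{HK91} proved
decidability for any number of tapes, and Worrell~\cite{Wor13} found a
randomized algorithm that runs in polynomial time for each fixed $k$.

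Products of free monoids are examples of \emph{partially commutative monoids}
(pc monoids), in which specified pairs of letters commute. A pc monoid $M$ is
described by its \emph{non-commutation graph} $G_M$, whose edges join the
letters that do not commute. For $k$ tapes this graph consists of $k$ disjoint
cliques. Equivalence is decidable over every pc monoid~\cite{HK91,Var92}, and
its complexity was studied by Arvind, Chatterjee, Datta and
Mukhopadhyay~\cite{ACDM21}. For $n$ letters and $s$ states, their main theorem
gives deterministic time $(nks)^{O(k^2\log ns)}$ when the vertices and edges of
$G_M$ are covered by $k$ given cliques. Arvind, Chatterjee and
Mukhopadhyay~\cite{ACM24} later obtained polynomial time for each fixed number
$k$ of tapes, with the bound $(ns)^{2^{O(k\log k)}}$ over $\Q$. By the
reduction in~\cite{ACDM21}, this extends to covers by $k$ cliques.

Very recently, explicit hitting sets of polynomial size were found for
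noncommutative algebraic branching programs, which correspond to a single
tape~\cite{OAI26a,OAI26b,BLM26,Lu26}. They can be substituted one tape at a
time, in the manner of~\cite{ACDM21}. However, each substitution multiplies the
size of the program by the order of the matrices, and the exponent of the
running time again grows exponentially with $k$.

In this paper we remove the need for a clique cover. Our parameter is the
\emph{independence number} $\alpha$ of $G_M$, that is, the largest number of
distinct letters that commute pairwise. We state the results for \emph{zero
testing}, since two automata are equivalent exactly when their difference is
zero. The weights come from an arbitrary field $\F$, and the graph $G_M$ is
part of the input.

\begin{theorem}\label{thm:alpha}
Let $M$ be a pc monoid on $n$ letters such that $G_M$ has independence number
$\alpha$. Zero testing of an $\F$-weighted automaton with $s$ states over $M$
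can be done in deterministic $s^{O(\alpha)}n^{O(\alpha^2)}$ time.
\end{theorem}

A cover by $k$ cliques forces $\alpha\le k$, but $k$ is not bounded in terms of
$\alpha$. For example, two cliques of size $n/2\ge2$ joined by a perfect
matching have $\alpha=2$, while no clique contains two edges of the matching.
To our knowledge, not even a randomized polynomial-time algorithm was known
for these monoids. Theorem~\ref{thm:alpha} reaches the limit of what can be
done without derandomizing commutative identity testing, in the following
sense.

\begin{corollary}\label{cor:dichotomy}
Let $\mathcal G$ be a class of graphs closed under taking induced subgraphs,
and consider zero testing over the pc monoids $M$ with $G_M\in\mathcal G$. If
the independence number is bounded on $\mathcal G$, the problem can be solved
in deterministic polynomial time. Otherwise, identity testing of commutative
algebraic branching programs reduces to it in deterministic polynomial time.
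\end{corollary}

Derandomizing the latter problem is a long-standing open question, closely tied
to circuit lower bounds~\cite{KI04}. When a clique cover is available, we
obtain an exponent that is linear in its size, as in Worrell's randomized
algorithm.

\begin{theorem}\label{thm:clique}
Let $M$ be a pc monoid on $n$ letters, given together with a clique edge cover
of $G_M$ of size $k$. Zero testing of an $\F$-weighted automaton with $s$
states over $M$ can be done in deterministic $(ns)^{O(k)}$ time. In particular,
this bound holds for equivalence of weighted $k$-tape automata and of
deterministic $k$-tape automata.
\end{theorem}

Both algorithms are \emph{black-box}. They replace the letters by matrices that
satisfy the commutation relations of $M$ and depend on the automaton only
through $s$. With randomness, we determine the exponent of such tests up to a
constant factor.

\begin{theorem}\label{thm:random}
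In the setting of Theorem~\ref{thm:alpha}, there is a randomized black-box zero
test with one-sided error that uses matrices of order $(ns)^{2\alpha}$ and runs
in $(ns)^{O(\alpha)}$ time. Conversely, let $\alpha$ be even and let
$n\ge2\alpha$ be a multiple of $\alpha$. There is a pc monoid with these
parameters over which every black-box test with success probability at least
$1/2$ needs matrices of order at least $(n/\alpha)^{\alpha/4}/\sqrt2$, already
for $s=3\alpha/2+1$.
\end{theorem}

\begin{remark}\label{rem:open}
Two questions remain open. First, we do not reach deterministic time
$(ns)^{O(\alpha)}$, because the exponent of $n$ in Theorem~\ref{thm:alpha} is
quadratic. Second, we do not settle the complexity over arbitrary pc monoids,
which was asked in~\cite{ACDM21}. Theorem~\ref{thm:random} with $n=2\alpha$
shows that black-box tests need exponential time there, but it says nothing
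about algorithms that inspect the automaton. We also note that~\cite{ACDM21}
gives a randomized polynomial-time test for graphs covered by boundedly many
cliques and stars. That result and Theorem~\ref{thm:random} are incomparable.
\end{remark}

\head{Proof Overview}
There are two independent steps. The first simulates an arbitrary pc monoid by
$2\alpha$ tapes, each with a memory of one letter. An element of $M$ is an
acyclic orientation of a graph on its letter occurrences, and one such tape can
check that the orientation contains a prescribed directed path. We prove that
every nonzero function on acyclic orientations has a nonzero sum over the
orientations that contain some $2\alpha$ paths. The Gallai--Milgram
theorem~\cite{GM60} supplies $\alpha$ paths through all the vertices. We then
prescribe as few further arcs as possible. By minimality, reversing any of
these arcs only changes the sign of the sum, so we may orient them in a
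balanced way and cover them by a flow of value $2\alpha$. The minimality
argument is in the spirit of the filtration by Heaviside functions of Varchenko
and Gelfand~\cite{VG87}.

The second step is a deterministic identity test for $r$ tapes. On each tape we
use the $q$-summation operators of OpenAI~\cite{OAI26b}, together with the
linear independence of words in these operators proved there. The new point is
that all $r$ tapes can be truncated \emph{simultaneously}, each at an order
linear in the size of the program. The one-variable bound on orders of
vanishing used in~\cite{OAI26b} does not give this. We instead view the whole
program as an element of a ring of operators without zero divisors, and clear
its denominator by counting dimensions. The count is the classical way to
verify the Ore condition in rings of polynomial growth, and a similar count
appears in Lipshitz's work on D-finite series~\cite{Lip88}. The idea of
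realizing a free algebra by fractions over such a ring goes back to
Makar-Limanov~\cite{ML83}.

\medskip
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:paths} contains the
reduction to $2\alpha$ tapes. Theorems~\ref{thm:alpha} and~\ref{thm:clique} are
proved in Section~\ref{sec:det}, and Theorem~\ref{thm:random} in
Section~\ref{sec:rand}. The appendix gives proofs of two known lemmas.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation:}
We write $[d]=\{1,\ldots,d\}$ and $\N=\{0,1,\ldots\}$. The ring of $t\times t$
matrices over a ring $R$ is $\M_t(R)$, and $[m]f$ is the coefficient of $m$ in
$f$. Running times count arithmetic operations and zero tests in $\F$. Over
$\Q$ and over finite fields, the same bounds hold for the bit complexity, up to
a polynomial in the length of the input. We assume $n,s\ge2$.

\head{Pc monoids}
Let $X$ be the alphabet of $M$. Two letters are \emph{dependent} if they are
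equal or adjacent in $G_M$, and \emph{independent} otherwise. Two words
represent the same element of $M$ if one is obtained from the other by
repeatedly exchanging neighbouring independent letters. The monoid algebra
$\FM$ is graded by length. A \emph{clique edge cover} is a family of cliques of
$G_M$ that covers all its edges and all its vertices. We use the classical
projection lemma in the following form.

\begin{proposition}[see \cite{Die90,ACDM21}]\label{prop:projection}
Let $X_1,\ldots,X_k$ be a clique edge cover of $G_M$, and let $m|_{X_i}$ be the
word obtained from $m$ by erasing the letters outside $X_i$. Then
$m\mapsto(m|_{X_1},\ldots,m|_{X_k})$ is an injective homomorphism from $M$ to
$X_1^*\times\cdots\times X_k^*$. Hence it induces an injective algebra
homomorphism $\psi:\FM\to\F\langle X\rangle^{\otimes k}$.
\end{proposition}

\head{Weighted automata}
An $\F$-weighted automaton $A$ with $s$ states over $M$ consists of vectors
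$\bu,\bv\in\F^s$ and matrices $A_x\in\M_s(\F)$ for $x\in X$. Its series is
$\sum_{\ell\ge0}f_\ell$, where
\begin{equation}\label{eq:components}
 f_\ell=\bu^T\Bigl(\sum_{x\in X}A_x\,x\Bigr)^{\ell}\bv\ \in\ \FM
\end{equation}
is homogeneous of degree $\ell$. We call $A$ \emph{zero} if every $f_\ell$ is
zero. The next lemma is due to Harju and Karhum\"aki~\cite{HK91}; see
also~\cite{Var92,Wor13}. Its proof is recalled in Appendix~\ref{app:length}.

\begin{lemma}\label{lem:length}
The algebra $\FM$ embeds in a division ring, and $A$ is zero if and only if
$f_0=\cdots=f_{s-1}=0$.
\end{lemma}

A \emph{black-box test} chooses an $\F$-algebra homomorphism
$\rho:\FM\to\M_t(\mathbb L)$, for some field $\mathbb L\supseteq\F$, knowing
only $M$ and $s$. It then checks whether
$\rho(f_0)=\cdots=\rho(f_{s-1})=0$. Several choices of $\rho$ can be merged
into one by taking their direct sum.

\head{Branching programs over several tapes}
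Let $Y=\{y_1,\ldots,y_p\}$ be noncommuting variables. The algebra of $r$ tapes
is $\FY^{\otimes r}$. An element of it is \emph{multi-affine} if it is a linear
combination of tensors $\eta_1\otimes\cdots\otimes\eta_r$ with all
$\eta_i\in Y\cup\{1\}$. A \emph{program of size $W$} consists of vectors
$\bu,\bv\in\F^W$ and a strictly upper triangular $W\times W$ matrix $N$ with
multi-affine entries. It computes
\[
 \bu^T(I-N)^{-1}\bv=\bu^T(I+N+\cdots+N^{W-1})\bv .
\]
If $N$ is any $\nu\times\nu$ matrix with multi-affine entries, then
$\bu^TN^\ell\bv$ has a program of size $(\ell+1)\nu$, obtained by placing
$\ell$ copies of $N$ on the block superdiagonal.

\section{A Path Cover Theorem for Partially Commutative Monoids}
\label{sec:paths}

In this section we transfer zero testing over $M$ to $2\alpha$ tapes. We begin
with a statement about graphs.

\head{Acyclic orientations}
For a finite simple graph $H$, let $\Omega(H)$ be the set of its acyclic
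orientations, each regarded as a set of arcs. A \emph{directed path} in $H$ is
a nonempty sequence of distinct vertices in which consecutive vertices are
adjacent. Its arcs lead from each vertex to the next. In unions and inclusions,
a path stands for its set of arcs.

\begin{lemma}\label{lem:paths}
Let $H$ be a nonempty graph with independence number at most $\alpha$, and let
$g:\Omega(H)\to\F$ be a function that is not identically zero. Then there are
directed paths $P_1,\ldots,P_{2\alpha}$, not necessarily disjoint or distinct,
which together visit every vertex of $H$ and satisfy
\[
 \sum_{\omega\in\Omega(H):\ \omega\,\supseteq\, P_1\cup\cdots\cup P_{2\alpha}}
 g(\omega)\ \ne\ 0 .
\]
\end{lemma}

\begin{proof}
Choose $\omega_0$ with $g(\omega_0)\ne0$. The Gallai--Milgram
theorem~\cite{GM60} says that the vertices of a digraph can be partitioned into
directed paths whose number is at most the independence number of the
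underlying graph. Let $Q_1,\ldots,Q_a$, with $a\le\alpha$, be such a partition
for $\omega_0$, and put $D_0=Q_1\cup\cdots\cup Q_a$. For a set $D$ of arcs,
define
\[
 \mu(D)=\sum_{\omega\in\Omega(H):\ \omega\,\supseteq\,D_0\cup D}g(\omega).
\]
Since $\mu(\omega_0)=g(\omega_0)\ne0$, there is a set $D$ of minimum size with
$\mu(D)\neq0$. It contains at most one orientation of each edge. By minimality
it uses no edge of the paths $Q_j$. Let $E$ be the set of undirected edges
underlying $D$.

\smallskip
\emph{Every orientation of $E$ has nonzero sum.}
Let $D'$ and $D''$ be orientations of $E$ that differ on exactly one edge.
Every $\omega$ orients this edge in exactly one way, so
\[
 \mu(D')+\mu(D'')=\mu(D'\cap D'')=0,
\]
where the last equality holds because $|D'\cap D''|<|D|$. Reversing the edges
one at a time shows that $\mu(D')=\pm\mu(D)\ne0$ for every orientation $D'$ of
$E$. In particular $D_0\cup D'$ is always acyclic, since it is contained in a
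member of $\Omega(H)$.

\smallskip
\emph{A balanced orientation.}
Each edge of $E$ has two ends. For each $j$, list the ends that lie on $Q_j$ in
the order of their vertices along $Q_j$, breaking ties arbitrarily. Cut the
list into consecutive blocks of size two, the last block possibly having size
one. Form a multigraph whose nodes are the blocks of all the lists, and in
which each edge of $E$ joins the blocks containing its ends. All degrees are at
most two, so the components are paths and cycles. Orient each component
consistently, and let $D'$ be the resulting orientation of $E$. Every block of
size two then contains one head and one tail.

For a vertex $e$ of $Q_j$, let $b(e)$ be the number of heads minus the number
of tails of $D'$ at the vertices of $Q_j$ up to and including $e$. These ends
form an initial segment of the list, so $b(e)\in\{-1,0,1\}$.

\smallskip
\emph{The paths.}
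We define a flow on $D_0\cup D'$. Two units enter at the first vertex of each
$Q_j$, and every arc of $D'$ carries one unit. From a vertex $e$ of $Q_j$ we
send $2+b(e)$ units to the next vertex of $Q_j$, or out of the graph if $e$ is
the last vertex. By the definition of $b$, flow is conserved at every vertex.
The flow is integral, has value $2a$, and is positive on every arc of
$D_0\cup D'$ and through every vertex. As $D_0\cup D'$ is acyclic, the flow
decomposes into $2a$ directed paths. These visit every vertex, and the union of
their arcs is exactly $D_0\cup D'$. The sum in the statement is therefore
$\mu(D')\ne0$. If $a<\alpha$, we repeat one of the paths.
\end{proof}

\head{From paths to tapes}
Let $\alpha$ be the independence number of $G_M$ and put $r=2\alpha$. Fix
$d\ge1$ and let $Y=\{y_{x,e}:x\in X,\ e\in[d]\}$. For $x\in X$, let $C_x$ be
the matrix with rows and columns indexed by $X$ and entries
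\[
 C_x[a,b]=\begin{cases}
 1&\text{if $b=x$ and the letters $a,x$ are dependent,}\\
 0&\text{otherwise.}\end{cases}
\]
If $x$ and $x'$ are independent, then $C_xC_{x'}=0$. If consecutive letters of
a nonempty word $x_1\cdots x_h$ are dependent, then
\begin{equation}\label{eq:chain}
 (C_{x_1}\cdots C_{x_h})[x_1,x_h]=1 .
\end{equation}
Define
\[
 \Phi(x)=\sum_{e=1}^{d}\bigl(I+y_{x,e}C_x\bigr)^{\otimes r}
 \ \in\ \M_n(\FY)^{\otimes r}=\M_{n^r}\bigl(\FY^{\otimes r}\bigr).
\]
The entries of $\Phi(x)$ are multi-affine.

\begin{theorem}[Path cover theorem]\label{thm:embedding}
The map $\Phi$ extends to an $\F$-algebra homomorphism on $\FM$. If $f\in\FM$
is nonzero and homogeneous of degree $\ell\le d$, then $\Phi(f)\ne0$.
\end{theorem}

\begin{proof}
For independent $x,x'$, the product of $I+y_{x,e}C_x$ and $I+y_{x',e'}C_{x'}$
equals $I+y_{x,e}C_x+y_{x',e'}C_{x'}$ in either order. So their tensor powers
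commute, and hence $\Phi(x)$ and $\Phi(x')$ commute. This proves the first
assertion.

The second is clear for $\ell=0$, so let $\ell\ge1$. Choose a word
$x_1\cdots x_\ell$ whose class has a nonzero coefficient in $f$. Let $H$ be the
graph on $[\ell]$ in which distinct vertices $e,e'$ are adjacent when
$x_e,x_{e'}$ are dependent. An independent set of $H$ carries distinct,
pairwise commuting letters, so it has size at most $\alpha$.

An ordering $\pi=(\pi_1,\ldots,\pi_\ell)$ of $[\ell]$ \emph{spells} the word
$x_{\pi_1}\cdots x_{\pi_\ell}$. It also induces an orientation
$\omega_\pi\in\Omega(H)$, directed from earlier to later vertices. Every
acyclic orientation arises in this way. Two orderings with the same orientation
are connected by exchanges of consecutive vertices that are not adjacent in
$H$. So the class of the spelled word depends only on $\omega=\omega_\pi$, and
we denote it by $m_\omega\in M$. Moreover, for every word $w$ with class
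$m\in M$,
\begin{equation}\label{eq:bijection}
 \pi\mapsto\omega_\pi\quad\text{is a bijection from}\quad
 \{\pi:\pi\text{ spells }w\}\quad\text{onto}\quad\{\omega:m_\omega=m\}.
\end{equation}
Indeed, the vertices with a given letter form a clique, so $\omega_\pi$
determines their relative order, and these orders together with $w$ determine
$\pi$. For surjectivity, take any ordering that induces $\omega$. Its word can
be turned into $w$ by exchanging neighbouring independent letters, and the
corresponding exchanges of vertices do not change the orientation.

The function $g(\omega)=[m_\omega]f$ is not identically zero. Let
$P_1,\ldots,P_r$ be the paths given by Lemma~\ref{lem:paths}, and let $P$ be
the union of their arcs. Let $w_j\in Y^*$ be the product of the variables
$y_{x_e,e}$ as $e$ runs along $P_j$. Let $a_j$ and $b_j$ be the letters of the
first and last vertices of $P_j$. For a matrix in $\M_{n^r}(\FY^{\otimes r})$,
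let $\theta$ extract the coefficient of $w_1\otimes\cdots\otimes w_r$ in the
entry with row $(a_1,\ldots,a_r)$ and column $(b_1,\ldots,b_r)$. We claim that
for every $m\in M$ of length $\ell$,
\begin{equation}\label{eq:count}
 \theta(\Phi(m))=\#\{\omega\in\Omega(H):\ \omega\supseteq P,\ m_\omega=m\}.
\end{equation}

Fix a word $w=x'_1\cdots x'_\ell$ representing $m$, and expand
$\Phi(x'_1)\cdots\Phi(x'_\ell)$. A term is specified by a label $\pi_t\in[d]$
for each position $t$, and by a set of positions for each tape. The positions
in this set contribute $y_{x'_t,\pi_t}C_{x'_t}$ on that tape, and the others
contribute $I$. Consider a term with monomial $w_1\otimes\cdots\otimes w_r$.
The paths visit all $\ell$ vertices, so all the labels $1,\ldots,\ell$ are
used, and each is used at exactly one position. Thus $\pi$ is an ordering of
$[\ell]$, it spells $w$, and it determines the set of positions on each tape.
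The $j$th tape reads $w_j$ precisely when the vertices of $P_j$ occur in $\pi$
in their path order, that is, when $P_j\subseteq\omega_\pi$. Conversely, each
ordering that spells $w$ and has $P\subseteq\omega_\pi$ gives exactly one such
term. By~\eqref{eq:chain} this term contributes $1$ to the selected entry.
Now~\eqref{eq:count} follows from~\eqref{eq:bijection}.

By linearity, $\theta(\Phi(f))=\sum_{\omega\supseteq P}g(\omega)\ne0$.
\end{proof}

\section{Deterministic Algorithms for Zero Testing}\label{sec:det}

We now construct matrices that detect every nonzero program of a given size
over $r$ tapes. In this section $Y=\{y_1,\ldots,y_p\}$, $q$ is an
indeterminate, and $\K=\F(q)$.

\head{The operators}
The following definitions are from~\cite{OAI26b}. Let $\sigma$ act on $\K[[z]]$
by $(\sigma h)(z)=h(qz)$. For $a\in[p]$ put
\[
 \lambda_a=(1+q)^a,\qquad \beta_a(z)=\frac{z}{1-\lambda_az}.
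\]
Let $J_ah$ be the unique series without constant term that satisfies
$(\sigma-1)J_ah=\beta_ah$. Explicitly,
\begin{equation}\label{eq:J}
 J_a\,z^j=\sum_{i>j}\frac{\lambda_a^{\,i-j-1}}{q^i-1}\,z^i .
\end{equation}
Let $U_a\in\M_m(\K)$ be the matrix of $J_a$ on $\K[[z]]/(z^m)$. For
$f\in\FY^{\otimes r}$, let $f(U)\in\M_m(\K)^{\otimes r}$ be obtained by
replacing $y_a$ with $U_a$ in every tensor factor. The main lemma of this
section is the following.

\begin{lemma}\label{lem:hitting}
Let $f\in\FY^{\otimes r}$ be nonzero and computed by a program of size $W$. If
$m\ge 11\,rpW$, then $f(U)\ne0$.
\end{lemma}

The proof needs two ingredients. The first is known, and we include a proof in
Appendix~\ref{app:independence} for completeness.

\begin{lemma}[\cite{OAI26b}]\label{lem:independence}
The series $h_w=J_{a_1}\cdots J_{a_t}1$, where $w=a_1\cdots a_t$ ranges over
all words in $[p]^*$, are linearly independent over $\K$.
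\end{lemma}

The second is a ring of operators on $V=\K[[z_1,\ldots,z_r]]$. Let $\sigma_i$
and $J_{a,i}$ denote $\sigma$ and $J_a$ acting in the variable $z_i$. Operators
belonging to different variables commute. Hence replacing $y_a$ in the $i$th
tensor factor by $J_{a,i}$ defines a homomorphism $f\mapsto f(J)$ on
$\FY^{\otimes r}$.

For $g\in\N^r$, write $z^g=z_1^{g_1}\cdots z_r^{g_r}$ and
$q^g=(q^{g_1},\ldots,q^{g_r})$. Let $\cC$ be the ring of rational functions in
$\K(\tau_1,\ldots,\tau_r)$ that can be written with a denominator vanishing at
none of the points $q^g$. For $c\in\cC$, let $c(\sigma)$ be the operator on $V$
that multiplies the coefficient of each $z^g$ by $c(q^g)$. Let $\cD$ be the set
of all operators
\begin{equation}\label{eq:expansion}
 \sum_{e\in\N^r}z^e\,c_e(\sigma),\qquad c_e\in\cC .
\end{equation}
Infinite sums are allowed, since only finitely many terms affect any given
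coefficient of the output. For $B\in\N$, let $\cP_B\subseteq\cD$ be the
$\K$-span of the operators $z^e\sigma_1^{e'_1}\cdots\sigma_r^{e'_r}$ with
$e,e'\in\{0,\ldots,B\}^r$.

\begin{lemma}\label{lem:ring}
\begin{enumerate}
\item[(i)] $\cD$ is a ring without zero divisors. It contains every $J_{a,i}$,
and it preserves the ideal $V_m=(z_1^m,\ldots,z_r^m)$ of $V$.
\item[(ii)] $\dim_\K\cP_B=(B+1)^{2r}$ and $\cP_B\cP_{B'}\subseteq\cP_{B+B'}$.
\item[(iii)] There is a nonzero $\Delta\in\cP_p$ such that
$\Delta\,\eta(J)\in\cP_p$ for every multi-affine $\eta$.
\item[(iv)] If $Q\in\cP_B$ is nonzero and $m>2B$, then $Q(V)\not\subseteq V_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The powers of $q$ are distinct, so a nonzero element of $\cC$ cannot vanish
at all the points $q^g$. The coefficient of $z^{e+g}$ in the image of $z^g$
under~\eqref{eq:expansion} is $c_e(q^g)$. Therefore the operator determines the
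functions $c_e$. Products are given by
\[
 z^ec(\sigma)\cdot z^{e'}c'(\sigma)
 =z^{e+e'}\,c(q^{e'_1}\sigma_1,\ldots,q^{e'_r}\sigma_r)\,c'(\sigma).
\]
The substitution $\tau_i\mapsto q^{e'_i}\tau_i$ is injective and maps $\cC$
into itself, so $\cD$ is a ring. Given two nonzero operators, take in each the
nonzero term with lexicographically least exponent. The product of these terms
is nonzero, and no other product of terms has the same exponent. Thus there are
no zero divisors. By~\eqref{eq:J},
\[
 J_{a,i}=\sum_{t\ge1}z_i^t\,\frac{\lambda_a^{t-1}}{q^t\sigma_i-1}\ \in\ \cD .
\]
No operator in $\cD$ lowers an exponent, so $V_m$ is preserved.

(ii) This follows from the uniqueness of~\eqref{eq:expansion} and the relation
$\sigma_iz_i=qz_i\sigma_i$.

(iii) Put $\chi(z)=\prod_{a=1}^p(1-\lambda_az)$,
$\Delta_i=\chi(z_i)(\sigma_i-1)$ and $\Delta=\Delta_1\cdots\Delta_r$. The
operator $\Delta_iJ_{a,i}$ is multiplication by $\chi(z_i)\beta_a(z_i)$, which
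is a polynomial of degree $p$. For $\eta=\eta_1\otimes\cdots\otimes\eta_r$ with
$\eta_i\in Y\cup\{1\}$, the operator $\Delta\,\eta(J)$ is a product over $i$ of
one factor $\Delta_i$ or $\Delta_iJ_{a,i}$. This factor involves only $z_i$ and
$\sigma_i$, with degree at most $p$ in each. Hence the product lies in $\cP_p$.

(iv) In the expansion of $Q$, choose $e\in\{0,\ldots,B\}^r$ with $c_e\ne0$. The
polynomial $c_e$ has degree at most $B$ in each variable, so $c_e(q^g)\ne0$ for
some $g\in\{0,\ldots,B\}^r$. Then $Qz^g$ contains the monomial $z^{e+g}$, all
of whose exponents are at most $2B<m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hitting}]
First, $f(J)\ne0$. Indeed, $f(J)1$ is obtained from $f$ by replacing each tuple
of words $(w_1,\ldots,w_r)$ with $h_{w_1}(z_1)\cdots h_{w_r}(z_r)$, and these
products are linearly independent by Lemma~\ref{lem:independence}.

Write $f=\bu^T(I-N)^{-1}\bv$ for a program of size $W$. By
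Lemma~\ref{lem:ring}(iii), the matrix $\Lambda=\Delta\,(I-N(J))$ has entries in
$\cP_p$. Put $B=4rpW$ and consider the $\K$-linear map
\[
 \cP_B\times\cP_B^{\,1\times W}\longrightarrow\cP_{B+p}^{\,1\times W},
 \qquad (L,R)\longmapsto L\,\bu^T-R\,\Lambda .
\]
Its source has dimension $(W+1)(B+1)^{2r}$, and its target has dimension
$W(B+p+1)^{2r}$. Since
\[
 \Bigl(1+\frac{p}{B+1}\Bigr)^{2r}<\exp\Bigl(\frac{2rp}{B}\Bigr)
 =\exp\Bigl(\frac1{2W}\Bigr)\le1+\frac1W,
\]
the kernel contains a nonzero pair $(L,R)$. The matrix $I-N(J)$ is invertible
over $\cD$, because $N$ is strictly upper triangular. Therefore
\[
 L\,\bu^T(I-N(J))^{-1}=R\,\Delta .
\]
If $L=0$, then $R\Delta=0$ and so $R=0$, as $\cD$ has no zero divisors. Hence
$L\ne0$. Multiplying by $\bv$ gives
\[
 Q:=L\,f(J)=R\,\Delta\,\bv\ \in\ \cP_{B+p},
\]
and $Q\ne0$ because both $L$ and $f(J)$ are nonzero.

We have $m\ge11rpW>2(B+p)$, so $Q(V)\not\subseteq V_m$ by
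Lemma~\ref{lem:ring}(iv). Since $L$ preserves $V_m$, the image of $f(J)$ is not
contained in $V_m$ either. Thus $f(J)$ induces a nonzero operator on
$V/V_m=(\K[[z]]/(z^m))^{\otimes r}$, and this operator is $f(U)$.
\end{proof}

\begin{corollary}\label{cor:algorithm}
Given a $\nu\times\nu$ matrix $N$ with multi-affine entries in
$\FY^{\otimes r}$, vectors $\bu,\bv\in\F^\nu$ and an integer $\ell\ge0$, one
can decide whether $\bu^TN^\ell\bv=0$ in deterministic
$(2rp\nu(\ell+1))^{O(r)}$ time.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:hitting} with $W=(\ell+1)\nu$ and $m=11rpW$. Let
$\delta=\prod_{i=1}^{m-1}(q^i-1)$. By~\eqref{eq:J}, the entries of $\delta U_a$
are polynomials in $q$ of degree at most $pm+m^2$, with integer coefficients of
$O(pm)$ bits. So $\widetilde N=\delta^rN(U)$ is a matrix of order $\nu m^r$
over $\F[q]$. We compute $(\bu^T\otimes I)\widetilde N^\ell(\bv\otimes I)$ and
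check whether it is zero. This takes $\ell$ matrix multiplications, during
which all degrees stay at most $\ell r(pm+m^2)$. Over $\Q$, we first clear the
denominators of the input. All intermediate integers then have length
polynomial in $m$ and the input length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
After discarding redundant cliques, we may assume $k\le n^2$. By
Lemma~\ref{lem:length} and Proposition~\ref{prop:projection}, it suffices to
test
\[
 \psi(f_\ell)=\bu^T\Bigl(\sum_{x\in X}A_x\,\psi(x)\Bigr)^\ell\bv
\]
for each $\ell<s$. Every $\psi(x)$ is multi-affine. So
Corollary~\ref{cor:algorithm} applies with $r=k$, $p=n$ and $\nu=s$, and the
total time is $(kns)^{O(k)}=(ns)^{O(k)}$.

For $k$-tape automata, the tape alphabets form the cover. A deterministic
automaton has at most one accepting path on each input, so we may regard it as
a weighted automaton whose series is the indicator function of its language.
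\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
We find $\alpha$ by exhaustive search in $n^{O(\alpha)}$ time, and construct
$\Phi$ with $r=2\alpha$ and $d=s$. By Lemma~\ref{lem:length} and
Theorem~\ref{thm:embedding}, the automaton is zero if and only if the matrices
\begin{equation}\label{eq:phi}
 \Phi(f_\ell)=(\bu^T\otimes I)
 \Bigl(\sum_{x\in X}A_x\otimes\Phi(x)\Bigr)^\ell(\bv\otimes I),
 \qquad 0\le\ell<s,
\end{equation}
all vanish. Each of their $sn^{2r}$ entries can be tested by
Corollary~\ref{cor:algorithm}, with $p=ns$ and $\nu=sn^r$. As $r\le2n$, the
total time is
\[
 sn^{2r}\,\bigl(2r\,s^3n^{r+1}\bigr)^{O(r)}=s^{O(\alpha)}n^{O(\alpha^2)}.
 \qedhere
\]
\end{proof}

In both proofs we may fix $m$ at its value for $\ell=s-1$. The algorithms are
then black-box tests, with the substitutions $x\mapsto\psi(x)(U)$ and
$x\mapsto\Phi(x)(U)$ respectively. The quadratic exponent in
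Theorem~\ref{thm:alpha} arises because the factor $n^r$ in $\nu$ enters the
order $m$ on each of the $r$ tapes.

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
The bounded case is Theorem~\ref{thm:alpha}. Otherwise $\mathcal G$ contains
every edgeless graph, and the corresponding algebras $\FM$ are the commutative
polynomial rings. Given a layered algebraic branching program, multiply the
constant term of each edge label by a new variable. This homogenizes the
computed polynomial, so it preserves being zero or nonzero, and it turns the
program into an acyclic weighted automaton.
\end{proof}

\section{An Optimal Randomized Black-Box Test}\label{sec:rand}

We first show that the order of the matrices must grow like
$(n/\alpha)^{\Omega(\alpha)}$. For $k\ge1$ and $h\ge2$, let $G_{k,h}$ be the
disjoint union of $k$ copies of the following graph. Copy $c$ consists of two
cliques $\{x_{c,1},\ldots,x_{c,h}\}$ and $\{x'_{c,1},\ldots,x'_{c,h}\}$,
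together with the edges $x_{c,i}x'_{c,i}$ for $i\in[h]$. Thus $G_{k,h}$ has
$n=2kh$ vertices and independence number $\alpha=2k$.

\begin{lemma}\label{lem:lower}
Let $G_M=G_{k,h}$, and let $\rho:\FM\to\M_t(\mathbb L)$ be a random
$\F$-algebra homomorphism, where $\mathbb L\supseteq\F$ is a field. Suppose
that $\Pr[\rho(f)\ne0]\ge1/2$ for every nonzero homogeneous polynomial $f$
computed by an automaton with $3k+1$ states. Then $t^2\ge h^k/2$.
\end{lemma}

\begin{proof}
For $\boldsymbol i\in[h]^k$, let
\[
 F_{\boldsymbol i}=\prod_{c=1}^k
 \bigl(x_{c,i_c}x'_{c,i_c}-x'_{c,i_c}x_{c,i_c}\bigr),
 \qquad
 m_{\boldsymbol i}=\prod_{c=1}^kx_{c,i_c}.
\]
Each $F_{\boldsymbol i}$ is nonzero, since $\FM$ has no zero divisors, and it
is computed by an automaton with $3k+1$ states. By averaging, there is a value
of $\rho$ for which the set
$\mathcal I=\{\boldsymbol i:\rho(F_{\boldsymbol i})\ne0\}$ has size at least
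$h^k/2$.

Let $\partial_{\boldsymbol i}$ be the composition, over $c\in[k]$, of the
$\mathbb L$-linear maps $T\mapsto T\rho(x'_{c,i_c})-\rho(x'_{c,i_c})T$. Letters
from different copies commute, so
\[
 \partial_{\boldsymbol i}\,\rho(m_{\boldsymbol j})
 =\rho\Bigl(\prod_{c=1}^k
 \bigl(x_{c,j_c}x'_{c,i_c}-x'_{c,i_c}x_{c,j_c}\bigr)\Bigr).
\]
This equals $\rho(F_{\boldsymbol i})$ if $\boldsymbol j=\boldsymbol i$, and it
is zero otherwise. Hence the matrices $\rho(m_{\boldsymbol i})$ with
$\boldsymbol i\in\mathcal I$ are linearly independent over $\mathbb L$, and so
$|\mathcal I|\le t^2$.
\end{proof}

For the upper bound we combine Theorem~\ref{thm:embedding} with the standard
substitution of superdiagonal matrices, as used for example in~\cite{FS13}.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The lower bound is Lemma~\ref{lem:lower} with $k=\alpha/2$ and $h=n/\alpha$.

For the test, construct $\Phi$ with $r=2\alpha$ and $d=s$. On tape $j$, replace
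each $y\in Y$ by the $s\times s$ matrix that has a new commuting variable
$\xi_{j,y,t}$ in position $(t,t+1)$ for $1\le t<s$, and zeros elsewhere. A word
$\eta_1\cdots\eta_b\in Y^*$ of length $b<s$ becomes a matrix whose first row
has just one nonzero entry, the monomial
$\xi_{j,\eta_1,1}\cdots\xi_{j,\eta_b,b}$. Distinct $r$-tuples of such words
give distinct products of monomials. So the substitution is injective on the
elements of $\FY^{\otimes r}$ that have degree less than $s$ on every tape.

If the automaton is nonzero, then one of the matrices~\eqref{eq:phi} is
nonzero, and its entries have degree less than $s$ on every tape. After the
substitution, some entry is therefore a nonzero polynomial of degree less than
$rs$ in the variables $\xi$. Give these variables independent uniform values
from a set of at least $2rs$ elements of $\K$. Over any $\F$ we may use the
polynomials in $q$ of degree less than $\lceil\log_2(2rs)\rceil$ with
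coefficients $0$ and $1$. By the Schwartz--Zippel lemma~\cite{Sch80,Zip79}, the
entry remains nonzero with probability at least $1/2$. A zero automaton always
gives zero. Each letter has been replaced by a matrix of order $(ns)^r$, so
evaluating~\eqref{eq:phi} takes $(ns)^{O(\alpha)}$ time.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ACDM21}
V.~Arvind, A.~Chatterjee, R.~Datta and P.~Mukhopadhyay.
Equivalence testing of weighted automata over partially commutative monoids.
In \emph{MFCS}, 2021.

\bibitem{ACM24}
V.~Arvind, A.~Chatterjee and P.~Mukhopadhyay.
Trading determinism for noncommutativity in Edmonds' problem.
In \emph{FOCS}, 2024. arXiv:2404.07986.

\bibitem{BLM26}
S.~Bhardwaj, F.~Lakhani, P.~Mukhopadhyay, R.~Saptharishi, P.~Shastri and
A.~K.~Sinhababu.
Hitting sets from derivations: Waring rank and noncommutative ABPs.
arXiv:2609.34436, 2026.

\bibitem{DDMS11}
M.~Deneufch\^atel, G.~H.~E.~Duchamp, V.~Hoang Ngoc Minh and A.~I.~Solomon.
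Independence of hyperlogarithms over function fields via algebraic
combinatorics. In \emph{CAI}, 2011.

\bibitem{Die90}
V.~Diekert. \emph{Combinatorics on Traces}. LNCS 454, Springer, 1990.

\bibitem{FS13}
M.~A.~Forbes and A.~Shpilka.
Quasipolynomial-time identity testing of non-commutative and read-once
oblivious algebraic branching programs. In \emph{FOCS}, 2013.

\bibitem{FG82}
E.~P.~Friedman and S.~A.~Greibach.
A polynomial time algorithm for deciding the equivalence problem for 2-tape
deterministic finite state acceptors.
\emph{SIAM J. Comput.}, 11:166--183, 1982.

\bibitem{GM60}
T.~Gallai and A.~N.~Milgram.
Verallgemeinerung eines graphentheoretischen Satzes von R\'edei.
\emph{Acta Sci. Math. (Szeged)}, 21:181--186, 1960.

\bibitem{Gri68}
T.~V.~Griffiths.
The unsolvability of the equivalence problem for $\Lambda$-free
nondeterministic generalized machines. \emph{J. ACM}, 15:409--413, 1968.

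\bibitem{HK91}
T.~Harju and J.~Karhum\"aki.
The equivalence problem of multitape finite automata.
\emph{Theoret. Comput. Sci.}, 78:347--355, 1991.

\bibitem{KI04}
V.~Kabanets and R.~Impagliazzo.
Derandomizing polynomial identity tests means proving circuit lower bounds.
\emph{Comput. Complexity}, 13:1--46, 2004.

\bibitem{Lip88}
L.~Lipshitz. The diagonal of a D-finite power series is D-finite.
\emph{J. Algebra}, 113:373--378, 1988.

\bibitem{Lu26}
Z.~Lu. Explicit matrix hitting points for noncommutative algebraic branching
programs. arXiv:2610.37677, 2026.

\bibitem{ML83}
L.~Makar-Limanov.
The skew field of fractions of the Weyl algebra contains a free noncommutative
subalgebra. \emph{Comm. Algebra}, 11:2003--2006, 1983.

\bibitem{Neu49}
B.~H.~Neumann. On ordered division rings.
\emph{Trans. Amer. Math. Soc.}, 66:202--252, 1949.

\bibitem{OAI26a}
OpenAI. One rational matrix hitting point for noncommutative formulas.
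Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{OAI26b}
OpenAI. Uniform matrix hitting points in every positive characteristic.
Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem{Sch61}
M.~P.~Sch\"utzenberger. On the definition of a family of automata.
\emph{Inform. Control}, 4:245--270, 1961.

\bibitem{Sch80}
J.~T.~Schwartz.
Fast probabilistic algorithms for verification of polynomial identities.
\emph{J. ACM}, 27:701--717, 1980.

\bibitem{Tze92}
W.-G.~Tzeng.
A polynomial-time algorithm for the equivalence of probabilistic automata.
\emph{SIAM J. Comput.}, 21:216--227, 1992.

\bibitem{VG87}
A.~N.~Varchenko and I.~M.~Gelfand.
Heaviside functions of a configuration of hyperplanes.
\emph{Funct. Anal. Appl.}, 21:255--270, 1987.

\bibitem{Var92}
S.~Varricchio.
On the decidability of the equivalence problem for partially commutative
rational power series. \emph{Theoret. Comput. Sci.}, 99:291--299, 1992.

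\bibitem{Wor13}
J.~Worrell. Revisiting the equivalence problem for finite multitape automata.
In \emph{ICALP}, 2013. arXiv:1303.6704.

\bibitem{Zip79}
R.~Zippel. Probabilistic algorithms for sparse polynomials.
In \emph{EUROSAM}, 1979.

\end{thebibliography}

\appendix

\section{The Proof of Lemma~\ref{lem:length}}\label{app:length}

The vertices and edges of $G_M$ form a clique edge cover. By
Proposition~\ref{prop:projection}, $M$ therefore embeds in a finite direct
product of free groups. Such a group has a total order invariant under
multiplication on both sides. By the Malcev--Neumann theorem~\cite{Neu49}, its
group algebra over $\F$ embeds in a division ring $\mathbb D$.

Put $N=\sum_xA_xx$, and let $R_j\subseteq\mathbb D^{1\times s}$ be the left
$\mathbb D$-span of $\bu^T,\bu^TN,\ldots,\bu^TN^{j-1}$, with $R_0=0$. If
$R_j=R_{j+1}$, then $R_j$ contains $\bu^T$ and is closed under right
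multiplication by $N$, so the chain is constant from that point on. The
dimensions are at most $s$, and hence $R_s$ contains every $\bu^TN^\ell$.
Multiplying by $\bv$ shows that every $f_\ell$ is a left $\mathbb D$-linear
combination of $f_0,\ldots,f_{s-1}$. \qed

\section{The Proof of Lemma~\ref{lem:independence}}\label{app:independence}

We follow~\cite{OAI26b}, which adapts an argument for hyperlogarithms
from~\cite{DDMS11}. We prove independence over $\K(z)$, working inside
$\K((z))$. The only Laurent series fixed by $\sigma$ are the constants, and
$\sigma h_{aw}=h_{aw}+\beta_ah_w$ for all $a$ and $w$.

Order the words by length and then lexicographically. Suppose that
$\sum_wc_wh_w=0$ is a nontrivial finite relation over $\K(z)$, chosen so that
its largest word $w^*$ is as small as possible. We may assume $c_{w^*}=1$. The
word $w^*$ is not empty, because the empty word has series $1$. Applying
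$\sigma$ and subtracting gives a relation in which $h_w$ has coefficient
\[
 \sigma(c_w)-c_w+\sum_{a=1}^p\beta_a\,\sigma(c_{aw}).
\]
This is zero for $w\ge w^*$, so by minimality it is zero for all $w$. For
$|w|=|w^*|$ we obtain $\sigma(c_w)=c_w$, that is, $c_w\in\K$. Now write
$w^*=bw$ with $b\in[p]$. Then
\[
 c_w-\sigma(c_w)=\sum_{a=1}^pc_{aw}\,\beta_a,
 \qquad c_{aw}\in\K,\quad c_{bw}=1 .
\]

Consider the points $\zeta_j=q^j/\lambda_b$ for $j\in\Z$. For $a\ne b$ the
ratio $\lambda_b/\lambda_a=(1+q)^{b-a}$ is not a power of $q$, so the right
side has exactly one pole among these points. If $c_w$ has no pole among them,
then neither does the left side. Otherwise, let $j_-$ and $j_+$ be the least
and greatest indices of poles of $c_w$. Applying $\sigma$ lowers the index of
each pole by one, so the left side has poles at both $\zeta_{j_--1}$ and
$\zeta_{j_+}$. In either case we have a contradiction. \qed

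\end{document}
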